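\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\stab}{\mathrm{stab}}

\begin{document}

\title[Extremal products of Demazure crystals]{A short proof of the extremal criterion for tensor products of Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E10; Secondary 17B37, 17B67}

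\keywords{Demazure crystals, extremal subsets, tensor products, Kashiwara embedding, excellent filtrations.}

\begin{abstract}
Assaf, Dranowski and Gonz\'alez proved that a tensor product of two Demazure crystals is a direct sum of Demazure crystals exactly when it has Kashiwara's string property. We give a short proof of their theorem, valid for every symmetrizable Kac--Moody algebra. Earlier proofs rest on the decomposition theorem of Lakshmibai--Littelmann--Magyar and Joseph. We do not assume that theorem, but obtain it along the way from one elementary lemma about the tensor product rule. As an application, we recover Kouno's criterion.
\end{abstract}

\maketitle

%
\section{Introduction}
%

For $\g$ a symmetrizable Kac--Moody algebra with Weyl group $W$, each dominant weight $\lambda\in P^+$ determines a simple integrable module $V(\lambda)$. Under the Borel subalgebra, a vector of weight $w\lambda$ generates the \emph{Demazure module} $V_w(\lambda)$ \cite{Dem74}. In finite type, Mathieu \cite{Mat89} showed that suitable one-dimensional twists of these modules have excellent filtrations, while van der Kallen \cite{vdK89} showed that their tensor products need not.

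Kashiwara \cite{Kas91} attached to $V(\lambda)$ a crystal $\B(\lambda)$ with highest weight element $b_\lambda$. Confirming a conjecture of Littelmann \cite{Lit95}, he later found a subset $\B_w(\lambda)$, the \emph{Demazure crystal}, with the character of $V_w(\lambda)$ \cite{Kas93}. He also proved that $\B_w(\lambda)$ is \emph{extremal}: from each $i$-string it contains nothing, the top element alone, or everything.

Lakshmibai, Littelmann and Magyar \cite{LLM02} and Joseph \cite{Jos03} proved the crystal form of Mathieu's theorem, which says that $\{b_\lambda\}\otimes\B_u(\mu)$ is a direct sum of Demazure crystals. Building on this, Kouno \cite{Kou20} used Lakshmibai--Seshadri paths to decide, in terms of coset representatives of $w$ and $u$, when the same holds for $\B_w(\lambda)\otimes\B_u(\mu)$. Assaf, Dranowski and Gonz\'alez \cite{ADG24} then found a local answer, given by the following two theorems.

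\begin{theorem}\label{thm:hinge}
Let $X\subseteq\B(\lambda)$ and $Y\subseteq\B(\mu)$ be extremal. Then $X\otimes Y$ is extremal if and only if $f_i(y)\in Y$ whenever $x\otimes y\in X\otimes Y$ and $i$ satisfy
\[ e_i(x\otimes y)=e_i(x)\otimes y\neq0 \quad\text{and}\quad f_i(x\otimes y)=x\otimes f_i(y)\neq0. \]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\lambda,\mu\in P^+$ and $w,u\in W$. The subset $\B_w(\lambda)\otimes\B_u(\mu)$ of $\B(\lambda)\otimes\B(\mu)$ is extremal if and only if it is a direct sum of Demazure crystals.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{ADG24}, for finite type, matches extremality with Kouno's condition and then quotes Kouno's theorem. Setia \cite{Set26} recently gave a proof for symmetrizable $\g$ which avoids paths. It still passes through a condition on coset representatives, and it quotes Joseph's theorem. So both proofs take the case $w=e$ from elsewhere, and that case carries most of the difficulty.

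In this paper, we prove both theorems directly, including the case $w=e$. We assume only foundational facts: complete reducibility of $\B(\lambda)\otimes\B(\mu)$, Kashiwara's basic properties of a single Demazure crystal, and the embedding of $\B(\mu)$ into a product with elementary crystals. The main step is Lemma~\ref{lem:release}. It fixes the tensor factors of a highest weight element and releases them one at a time, from right to left. Each release either changes nothing or closes the current set under one lowering operator. Applied twice, the lemma gives the case $w=e$. The general case follows in a few lines, without paths, coset representatives or extremal weight elements.

Several ingredients have earlier sources. The obstruction to extremality in Section~\ref{sec:extremal} is the broken hinge of \cite{ADG24}. Under Kouno's condition, identity \eqref{eq:reduction} appears in \cite[\S6]{Kou20} and \cite[\S4]{Set26}; see also \cite[Prop.~6.2]{ADG24}. The description \eqref{eq:coordinates} of a Demazure crystal, which we reprove, goes back to \cite{Kas93,Nak02}. The tight positions of Lemma~\ref{lem:release} play the role of the walls touched by a dominant path in \cite{LLM02}. As we recall it, Joseph's proof \cite{Jos03} also uses Kashiwara's embedding and finds each summand by deleting letters from a reduced word. We have not compared the two arguments line by line, and we claim no priority for that idea. Our contribution is the short argument as a whole.

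%
\section{Crystals and their tensor products}
%

Let $P$ be the weight lattice of $\g$, with linearly independent simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$ for $i\in I$. Following \cite{Kas93}, a \emph{crystal} is a set $\B$ with maps
\[ \wt:\B\to P,\qquad \varepsilon_i,\varphi_i:\B\to\mathbb{Z}\sqcup\{-\infty\},\qquad e_i,f_i:\B\to\B\sqcup\{0\}. \]
Writing $\wt_i(b)=\langle\alpha_i^\vee,\wt(b)\rangle$, we require for $b,b'\in\B$ that
\begin{enumerate}
\item[(C1)] $\varphi_i(b)=\varepsilon_i(b)+\wt_i(b)$;
\item[(C2)] $b'=f_i(b)$ exactly when $b=e_i(b')$, and then $\wt(b')=\wt(b)-\alpha_i$ and $\varepsilon_i(b')=\varepsilon_i(b)+1$;
\item[(C3)] $e_i(b)=f_i(b)=0$ if $\varepsilon_i(b)=-\infty$.
\end{enumerate}
An \emph{embedding} is an injection that preserves $\wt,\varepsilon_i,\varphi_i$ and commutes with all $e_i,f_i$. A subset $X$ is \emph{closed} under an operator which sends it into $X\sqcup\{0\}$.

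A crystal is \emph{normal} if $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times $e_i$ and $f_i$ can be applied to $b$ without giving $0$. For each $i$, a normal crystal is partitioned into finite \emph{$i$-strings} $\{b,f_i(b),f_i^2(b),\dots\}\setminus\{0\}$, where the \emph{top} $b$ has $\varepsilon_i(b)=0$. The crystal $\B(\lambda)$ is normal, and each of its elements is reached from $b_\lambda$ by lowering operators.

The \emph{tensor product} of two crystals consists of the pairs $x\otimes y$, with
\begin{align}
\wt(x\otimes y)&=\wt(x)+\wt(y),\notag\\
\varepsilon_i(x\otimes y)&=\max\bigl(\varepsilon_i(x),\ \varepsilon_i(y)-\wt_i(x)\bigr),\label{eq:eps}\\
e_i(x\otimes y)&=\begin{cases} e_i(x)\otimes y&\text{if }\varphi_i(x)\ge\varepsilon_i(y),\\ x\otimes e_i(y)&\text{if }\varphi_i(x)<\varepsilon_i(y),\end{cases}\label{eq:e}\\
f_i(x\otimes y)&=\begin{cases} f_i(x)\otimes y&\text{if }\varphi_i(x)>\varepsilon_i(y),\\ x\otimes f_i(y)&\text{if }\varphi_i(x)\le\varepsilon_i(y).\end{cases}\label{eq:f}
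\end{align}
Here $x\otimes0=0\otimes y=0$, and $\varphi_i$ is given by (C1). This product is associative. If $X$ and $Y$ are both closed under some $e_i$ or $f_i$, then so is $X\otimes Y$.

\begin{theorem}[\cite{Kas91}]\label{thm:reducible}
For $\lambda,\mu\in P^+$, each connected component of $\B(\lambda)\otimes\B(\mu)$ is isomorphic to $\B(\nu)$ for some $\nu\in P^+$.
\end{theorem}

%
\section{Demazure crystals and extremal subsets}
%

For a subset $X$ of a crystal and a word $\bi=(i_1,\dots,i_n)$ in $I$, set
\[ \F_i X=\{f_i^m(x)\mid x\in X,\ m\ge0\}\setminus\{0\},\qquad \F_{\bi}X=\F_{i_1}\cdots\F_{i_n}X. \]
The \emph{Demazure crystal} $\B_w(\lambda)$ is $\F_{\bi}\{b_\lambda\}$, where $\bi$ is a reduced word for $w$.

\begin{definition}[\cite{AG21,ADG24}]
A nonempty subset $X$ of a normal crystal is \emph{extremal} if, for all $i$, each $i$-string meeting $X$ either lies in $X$ or meets it only at the top.
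\end{definition}

Equivalently, for all $i\in I$,
\begin{equation}\label{eq:extremal}
x\in X\text{ and }e_i(x)\neq0\quad\Longrightarrow\quad e_i(x)\in X\text{ and }f_i(x)\in X\sqcup\{0\}.
\end{equation}

\begin{proposition}[{\cite[Props.~3.2.3 and 3.3.5]{Kas93}}]\label{prop:kas}
The set $\B_w(\lambda)$ does not depend on the reduced word, and it is extremal. Moreover, $\F_i\B_w(\lambda)$ equals $\B_{s_iw}(\lambda)$ if $\ell(s_iw)>\ell(w)$, and equals $\B_w(\lambda)$ otherwise.
\end{proposition}

Hence $\F_{\bi}\{b_\lambda\}$ is a Demazure crystal for every word $\bi$, reduced or not.

A subset $Z\subseteq\B(\lambda)\otimes\B(\mu)$ is a \emph{direct sum of Demazure crystals} if, for each component $\C\cong\B(\nu)$ that it meets, $Z\cap\C$ corresponds to some $\B_v(\nu)$. By the last observation, this means that $Z\cap\C=\F_{\bi}\{c\}$ for some word $\bi$, where $c$ is the highest weight element of $\C$.

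When $Z$ is closed under all $e_i$, it is the same to ask for an abstract isomorphism of weighted colored graphs from a disjoint union of Demazure crystals onto $Z$. Indeed, such a map sends each $b_\nu$ to a highest weight element of weight $\nu$. Following edges down from $b_\nu$, it then agrees on $\B_v(\nu)$ with the isomorphism $\B(\nu)\cong\C$.

%
\section{Elementary crystals}
%

The \emph{elementary crystal} $\B_i=\{[a]_i\mid a\in\mathbb{Z}\}$ has
\[ \wt([a]_i)=-a\alpha_i,\qquad \varepsilon_i([a]_i)=a,\qquad f_i([a]_i)=[a+1]_i, \]
and $\varepsilon_j=-\infty$ for $j\neq i$. The one-element crystal $\R_\mu=\{r_\mu\}$ has $\wt(r_\mu)=\mu$ and $\varphi_i(r_\mu)=0$ for all $i$. The crystal $\B(\infty)$ of $U_q^-(\g)$ has an element $b_\infty$ of weight $0$ with $\varepsilon_i(b_\infty)=0$ for all $i$. We need only one other fact about $\B(\infty)$.

\begin{theorem}[{\cite[Thm.~2.2.1]{Kas93}, \cite[Thm.~3.1]{Nak99}}]
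For $i\in I$ and $\mu\in P^+$, there are embeddings
\begin{align*}
\B(\infty)&\hookrightarrow\B(\infty)\otimes\B_i, & b_\infty&\mapsto b_\infty\otimes[0]_i,\\
\B(\mu)&\hookrightarrow\B(\infty)\otimes\R_\mu, & b_\mu&\mapsto b_\infty\otimes r_\mu.
\end{align*}
\end{theorem}

Given a word $\bi=(i_1,\dots,i_n)$, apply the second map, and then the first with $i=i_n,\dots,i_1$ in turn. The result is an embedding
\begin{equation}\label{eq:embedding}
\B(\mu)\hookrightarrow\B(\infty)\otimes\B_{i_1}\otimes\cdots\otimes\B_{i_n}\otimes\R_\mu
\end{equation}
which sends $b_\mu$ to $b_\infty\otimes[0]_{i_1}\otimes\cdots\otimes[0]_{i_n}\otimes r_\mu$.

%
\section{Tensor products with a highest weight element}
%

Let $\A$ be any crystal, let $\bi=(i_1,\dots,i_n)$ be any word, and consider a connected component
\[ \C\subseteq\A\otimes\B_{i_1}\otimes\cdots\otimes\B_{i_n}\otimes\R_\mu \]
which is isomorphic to some $\B(\nu)$. Write its elements as $z=z_0\otimes z_1\otimes\cdots\otimes z_n\otimes r_\mu$, and let $c$ be its highest weight element. Call a position $k\in\{1,\dots,n\}$ \emph{tight} if
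\[ \varphi_{i_k}(c_0\otimes\cdots\otimes c_{k-1})\le\varepsilon_{i_k}(c_k), \]
and let $\bi(c)$ be the subword of $\bi$ in the tight positions.

\begin{lemma}\label{lem:release}
If $\varepsilon_i(c_0)=0$ for all $i\in I$, then $\{z\in\C\mid z_0=c_0\}=\F_{\bi(c)}\{c\}$.
\end{lemma}

\begin{proof}
Let $Z_k=\{z\in\C\mid z_0=c_0,\dots,z_k=c_k\}$. Since $Z_n=\{c\}$, it suffices to show that $Z_{k-1}=\F_{i_k}Z_k$ if $k$ is tight and $Z_{k-1}=Z_k$ if not.

Every element of $\C$ is reached from $c$ by a sequence of lowering operators. Each of them changes one factor and lowers its weight, so a factor that has changed never returns to its initial value. Thus any such sequence from $c$ to an element of $Z_{k-1}$ stays inside $Z_{k-1}$. In particular, $Z_{k-1}$ is closed under the raising operators. Put $i=i_k$ and $p=c_0\otimes\cdots\otimes c_{k-1}$. Only $f_i$ can lower the $k$th factor, so every $z\in\C$ has
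\begin{equation}\label{eq:monotone}
\varepsilon_i(z_k)\ge\varepsilon_i(c_k),\quad\text{with equality only if }z_k=c_k.
\end{equation}

Suppose $k$ is not tight, so that $\varphi_i(p)>\varepsilon_i(c_k)$. By \eqref{eq:f} for $p\otimes c_k$, no lowering operator changes the $k$th factor of an element of $Z_k$. A sequence that starts at $c$ and stays inside $Z_{k-1}$ therefore stays inside $Z_k$. Hence $Z_{k-1}=Z_k$.

Suppose $k$ is tight, and let $z\in Z_{k-1}$. By \eqref{eq:monotone} we have $\varphi_i(p)\le\varepsilon_i(z_k)$, so applying $f_i$ to $z$ does not change $p$. Thus $Z_{k-1}$ is closed under $f_i$, and it contains $\F_iZ_k$. If $z\notin Z_k$, then $\varphi_i(p)<\varepsilon_i(z_k)$, and \eqref{eq:eps} gives
\[ \varepsilon_i(z)\ \ge\ \varepsilon_i(z_k)-\wt_i(p)\ >\ \varphi_i(p)-\wt_i(p)\ =\ \varepsilon_i(p)\ \ge\ \varepsilon_i(c_0)\ =\ 0. \]
The top of any $i$-string meeting $Z_{k-1}$ lies in $Z_{k-1}$ and has $\varepsilon_i=0$, so it must lie in $Z_k$. Hence $Z_{k-1}=\F_iZ_k$.
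\end{proof}

Two applications of the lemma give the decomposition theorem of \cite{LLM02,Jos03}.

\begin{theorem}\label{thm:base}
For $\lambda,\mu\in P^+$ and $u\in W$, the set $\{b_\lambda\}\otimes\B_u(\mu)$ is a direct sum of Demazure crystals.
\end{theorem}

\begin{proof}
Let $\bi$ be a reduced word for $u$, and identify $\B(\mu)$ with its image under \eqref{eq:embedding}. First take $\A=\B(\infty)$ and $\C=\B(\mu)$. Every position is tight, since both sides of the defining inequality are $0$. So Lemma~\ref{lem:release} gives
\begin{equation}\label{eq:coordinates}
\{y\in\B(\mu)\mid y_0=b_\infty\}=\F_{\bi}\{b_\mu\}=\B_u(\mu).
\end{equation}

Now take $\A=\B(\lambda)\otimes\B(\infty)$. By \eqref{eq:coordinates}, the set $Z=\{b_\lambda\}\otimes\B_u(\mu)$ consists of the $z\in\B(\lambda)\otimes\B(\mu)$ with $z_0=b_\lambda\otimes b_\infty$. Let $\C$ be a component of $\B(\lambda)\otimes\B(\mu)$ meeting $Z$. It is isomorphic to some $\B(\nu)$ by Theorem~\ref{thm:reducible}, and its highest weight element $c$ lies in $Z$ because $Z$ is closed under all $e_i$. Thus $c_0=b_\lambda\otimes b_\infty$, and $\varepsilon_i(c_0)=0$ for all $i$ by \eqref{eq:eps}. Lemma~\ref{lem:release} gives $Z\cap\C=\F_{\bi(c)}\{c\}$.
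\end{proof}

To illustrate, let $\g=A_2$, $\lambda=\mu=\omega_1$ and $\bi=(2,1)$. The elementary factors of $b_\mu$ are $[0]_2\otimes[0]_1$, and those of $f_1(b_\mu)$ are $[0]_2\otimes[1]_1$. For $c=b_\lambda\otimes b_\mu$ only the first position is tight, while for $c=b_\lambda\otimes f_1(b_\mu)$ both are. The summands are therefore $\B_{s_2}(2\omega_1)$ and $\B_{s_2s_1}(\omega_2)$, of sizes $1$ and $2$.

%
\section{Tensor products of extremal subsets}
%
\label{sec:extremal}

To an extremal subset $X$ we attach two sets of colors,
\[ \supp(X)=\{i\mid e_i(x)\neq0\text{ for some }x\in X\},\qquad \stab(X)=\{i\mid \F_iX=X\}. \]
The first records the colors of the edges of $X$. The second records the $i$ for which $X$ is a union of $i$-strings. The next result contains Theorem~\ref{thm:hinge}.

\begin{proposition}\label{prop:colors}
For extremal $X\subseteq\B(\lambda)$ and $Y\subseteq\B(\mu)$, the following are equivalent:
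\begin{enumerate}
\item[(a)] $X\otimes Y$ is extremal;
\item[(b)] for all $i\in I$ and $x\otimes y\in X\otimes Y$, if $e_i(x\otimes y)=e_i(x)\otimes y\neq0$ and $f_i(x\otimes y)=x\otimes f_i(y)\neq0$, then $f_i(y)\in Y$;
\item[(c)] $\supp(X)\subseteq\stab(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
That (a) implies (b) is immediate from \eqref{eq:extremal}.

Suppose (c) fails, and take $i\in\supp(X)\setminus\stab(Y)$. Then $X$ contains a whole $i$-string with at least two elements; let $x$ be its last element. Choose $y\in Y$ with $f_i(y)\notin Y\sqcup\{0\}$. By \eqref{eq:extremal} we have $\varepsilon_i(y)=0=\varphi_i(x)$. So on $x\otimes y$, the operator $e_i$ acts on the left and $f_i$ acts on the right, and (b) fails.

Finally, assume (c). As $X\otimes Y$ is closed under all $e_i$, we need only show that $f_i(x\otimes y)\in(X\otimes Y)\sqcup\{0\}$ when $x\otimes y\in X\otimes Y$ and $e_i(x\otimes y)\neq0$. If $e_i(x)\neq0$, then $f_i(x)\in X\sqcup\{0\}$ by \eqref{eq:extremal} and $f_i(y)\in Y\sqcup\{0\}$ by (c), which is enough. If $e_i(x)=0$, then $e_i$ acts on $y$, so $\varphi_i(x)<\varepsilon_i(y)$. Then $f_i$ also acts on $y$, and $f_i(y)\in Y\sqcup\{0\}$ by \eqref{eq:extremal}. This proves (a).
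\end{proof}

For $\g=A_2$, we have $\supp(\B_{s_1}(\omega_1))=\stab(\B_{s_1}(\omega_1))=\{1\}$ and $\stab(\B_{s_2}(\omega_2))=\{2\}$. So $\B_{s_1}(\omega_1)\otimes\B_{s_1}(\omega_1)$ is extremal and $\B_{s_1}(\omega_1)\otimes\B_{s_2}(\omega_2)$ is not.

%
\section{Extremal products of Demazure crystals}
%

For a color $i$ in $\stab(Y)$, the operation $\F_i$ can be moved from the left factor to the whole product.

\begin{lemma}\label{lem:pull}
If $X\subseteq\B(\lambda)$ is closed under $e_i$ and $Y\subseteq\B(\mu)$ is a union of $i$-strings, then $(\F_iX)\otimes Y=\F_i(X\otimes Y)$.
\end{lemma}

\begin{proof}
Both $\F_iX$ and $Y$ are closed under $e_i$ and $f_i$. So $(\F_iX)\otimes Y$ is a union of $i$-strings, and it contains $X\otimes Y$. If $x\otimes y$ is the top of one of these strings, then $\varepsilon_i(x)=0$ by \eqref{eq:eps}, which forces $x\in X$. Thus all the tops lie in $X\otimes Y$.
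\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $i$-string lies in a single component, so a direct sum of Demazure crystals is extremal by Proposition~\ref{prop:kas}.

Conversely, let $X=\B_w(\lambda)$ and $Y=\B_u(\mu)$, and suppose $X\otimes Y$ is extremal. Write $X=\F_{\bj}\{b_\lambda\}$ with $\bj=(j_1,\dots,j_m)$ as short as possible. Each $\F_{j_t}$ then enlarges the set to which it is applied, so $j_t\in\supp(X)$. By Proposition~\ref{prop:colors}, $Y$ is a union of $j_t$-strings for every $t$. The sets $\F_{j_{t+1}}\cdots\F_{j_m}\{b_\lambda\}$ are Demazure crystals, hence closed under all $e_i$. Applying Lemma~\ref{lem:pull} once for each letter gives
\begin{equation}\label{eq:reduction}
X\otimes Y=\F_{\bj}\bigl(\{b_\lambda\}\otimes Y\bigr).
\end{equation}
The operation $\F_{\bj}$ acts on each component separately. So by Theorem~\ref{thm:base}, a component that meets $X\otimes Y$ meets it in $\F_{\bj}\F_{\bi(c)}\{c\}$, where $c$ is its highest weight element. This is a Demazure crystal.
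\end{proof}

%
\section{Application to Kouno's criterion}
%

Kouno's condition played no part above, and we can now deduce it, in the form given by Setia \cite{Set26}. Let $W_\lambda$ be the stabilizer of $\lambda$, and let $\lfloor w\rfloor^\lambda$ be the shortest element of $wW_\lambda$. Since $f_i(b_\lambda)=0$ for $s_i\in W_\lambda$, the set $\B_w(\lambda)$ depends only on this coset.

\begin{corollary}
The product $\B_w(\lambda)\otimes\B_u(\mu)$ is a direct sum of Demazure crystals if and only if $\lfloor w\rfloor^\lambda$ lies in the subgroup generated by the $s_i$ with $\langle\alpha_i^\vee,u\mu\rangle\le0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:colors}, we need only compute two sets of colors. We claim first that
\begin{equation}\label{eq:stab}
\stab(\B_u(\mu))=\{i\mid\langle\alpha_i^\vee,u\mu\rangle\le0\}.
\end{equation}
If the pairing is negative, then $\ell(s_iu)<\ell(u)$. If it is zero, then $s_iu\in uW_\mu$. In both cases $\F_i\B_u(\mu)=\B_u(\mu)$ by Proposition~\ref{prop:kas}. Suppose it is positive. Since $\B_u(\mu)$ has the character of $V_u(\mu)$ \cite{Kas93}, it has an element $y$ of weight $u\mu$ and none of weight $u\mu-\alpha_i$. By (C1) we have $\varphi_i(y)>0$, so $f_i(y)\notin\B_u(\mu)\sqcup\{0\}$. This proves \eqref{eq:stab}.

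Next, let $(j_1,\dots,j_m)$ be a reduced word for $\lfloor w\rfloor^\lambda$. The number $\langle\alpha_{j_t}^\vee,s_{j_{t+1}}\cdots s_{j_m}\lambda\rangle$ is nonnegative because the word is reduced, and nonzero because $\lfloor w\rfloor^\lambda$ is shortest in its coset. By \eqref{eq:stab}, each operation in $\B_w(\lambda)=\F_{j_1}\cdots\F_{j_m}\{b_\lambda\}$ enlarges its argument, so each $j_t$ lies in $\supp(\B_w(\lambda))$. No other color does, since all weights of $\B_w(\lambda)$ lie in $\lambda-\sum_t\mathbb{N}\alpha_{j_t}$. Finally, an element of $W$ lies in the subgroup generated by a set of simple reflections exactly when its reduced words use only those reflections.
\end{proof}

In finite type, the $s_i$ with $\langle\alpha_i^\vee,u\mu\rangle\le0$ are the left descents of the longest element of $uW_\mu$, so this is the criterion of \cite{Kou20}.

%
\section{Concluding remarks}
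%

The proof also names the summands. An extremal product $\B_w(\lambda)\otimes\B_u(\mu)$ has one for each of its highest weight elements $c$, namely $\B_v(\wt(c))$, where $v$ is the Demazure product of the word $\bj$ followed by $\bi(c)$. Only $\bj$ depends on $w$, and $\bi(c)$ is read from $c$ by checking one inequality for each letter of a reduced word for $u$.

Extremality of the product is used only to obtain \eqref{eq:reduction}. The right side of that identity is a direct sum of Demazure crystals for all $w$ and $u$. Thus a tensor product of Demazure crystals decomposes precisely when \eqref{eq:reduction} holds.

\begin{thebibliography}{99}

\bibitem{ADG24}
S.~Assaf, A.~Dranowski, and N.~Gonz\'alez, \emph{Extremal tensor products of Demazure crystals}, Algebr. Represent. Theory \textbf{27} (2024), 627--638. Numbering as in arXiv:2210.10236.

\bibitem{AG21}
S.~Assaf and N.~Gonz\'alez, \emph{Demazure crystals for specialized nonsymmetric Macdonald polynomials}, J. Combin. Theory Ser. A \textbf{182} (2021), 105463.

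\bibitem{Dem74}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{Jos03}
A.~Joseph, \emph{A decomposition theorem for Demazure crystals}, J. Algebra \textbf{265} (2003), 562--578.

\bibitem{Kas91}
M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{Kas93}
M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{Kou20}
T.~Kouno, \emph{Decomposition of tensor products of Demazure crystals}, J. Algebra \textbf{546} (2020), 641--678. Numbering as in arXiv:1805.00351.

\bibitem{LLM02}
V.~Lakshmibai, P.~Littelmann, and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. \textbf{130} (2002), 293--318.

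\bibitem{Lit95}
P.~Littelmann, \emph{Crystal graphs and Young tableaux}, J. Algebra \textbf{175} (1995), 65--87.

\bibitem{Mat89}
O.~Mathieu, \emph{Filtrations of $B$-modules}, Duke Math. J. \textbf{59} (1989), 421--442.

\bibitem{Nak99}
T.~Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999), 571--597. Numbering as in arXiv:math/9806085.

\bibitem{Nak02}
T.~Nakashima, \emph{Polytopes for crystallized Demazure modules and extremal vectors}, Comm. Algebra \textbf{30} (2002), 1349--1367.

\bibitem{Set26}
D.~Setia, \emph{Tensor decomposition of Demazure crystals for symmetrizable Kac--Moody Lie algebras}, preprint (2026), arXiv:2601.18484.

\bibitem{vdK89}
W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989), 19--31.

\end{thebibliography}

\end{document}
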